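# Short proofs for best-response dynamics in directed network games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayer, Kozics and Szőke characterized the directed network games that have a quadratic best-response potential. They also proved that best-response-approaching dynamics converge when $\rho(|W|-I)<1$. We give short, self-contained proofs of both theorems at full strength. In the first, the symmetrizing weights are a maximum over paths. In the second, the vector $\omega$ of oscillations of the players' actions satisfies $\omega\le(|W|-I)\omega$, and so vanishes. As a complement, we remove the assumption of finitely many equilibria from their convergence result for the first class.

## 1. Statements

We use the model of [1]. Numbers of results in [1] refer to the arXiv version of January 2021.

**Games.** A *network* is a real $n\times n$ matrix $W=(w_{ij})$ with $w_{ii}=1$. In a *game on $W$*, player $i$ chooses $x_i\in X_i=[0,\bar x_i]$ and receives
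$$\pi_i(x)=f_i\big((Wx)_i\big)-c_ix_i .$$
Here $f_i'>0$, $f_i''<0$, and $c_i=f_i'(t_i)$ for a target $t_i\in(0,\bar x_i)$. Put $X=\prod_iX_i$ and
$$u_i(x)=t_i-\sum_{j\ne i}w_{ij}x_j .$$
The derivative $\partial_i\pi_i=f_i'((Wx)_i)-f_i'(t_i)$ has the sign of $t_i-(Wx)_i=u_i(x)-x_i$. So the unique best response $b_i(x)$ is the point of $X_i$ nearest to $u_i(x)$. The Nash equilibria are the fixed points of $b$.

A *best-response potential* [2] is a function $\phi$ such that $b_i(x)$ is the unique maximizer of $\phi(\cdot,x_{-i})$ on $X_i$, for all $i$ and all $x\in X$. It is *quadratic* if it is a polynomial of degree at most two.

**Networks.** A *rescaling* of $W$ is a matrix $(a_iw_{ij}/a_j)$ with all $a_i>0$. The network is *sign-symmetric* if $\operatorname{sgn}w_{ij}=\operatorname{sgn}w_{ji}$ for all $i,j$. It is *transitive* if
$$w_{i_1i_2}w_{i_2i_3}\cdots w_{i_mi_1}=w_{i_2i_1}w_{i_3i_2}\cdots w_{i_1i_m}\tag{T}$$
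for all $m\ge3$ and all distinct $i_1,\dots,i_m$.

**Dynamics.** Consider a sequence $(x^k)$ in $X$ in which only one player $i=i_k$ revises in period $k$, every player revises infinitely often, and
$$x_i^{k+1}-b_i(x^k)=\lambda_k\big(x_i^k-b_i(x^k)\big).$$
For a constant $0\le\beta<1$, the sequence is

- a *best-response dynamic* (BRD) if $\lambda_k=0$ for all $k$;
- a *best-response-approaching dynamic* (BRAD) if $0\le\lambda_k\le\beta$ for all $k$;
- a *best-response-centered dynamic* (BRCD) if $|\lambda_k|\le\beta$ for all $k$.

It is *regular* if, for some $K$, every player revises in every $K$ consecutive periods.

The paper [1] has one main theorem for each of its two classes of networks. We prove both.

**Theorem 1** ([1, Theorem 4.6]). *The following are equivalent.*

1. *$W$ has a symmetric rescaling.*
2. *$W$ is transitive and sign-symmetric.*
3. *Some game on $W$ has a quadratic best-response potential.*
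4. *Every game on $W$ has a quadratic best-response potential.*

Absolute values of, and inequalities between, vectors and matrices are entrywise. We write $\rho$ for the spectral radius.

**Theorem 2** ([1, Proposition 5.4 and Theorem 5.5]). *If $\rho(|W|-I)<1$, then every game on $W$ has exactly one Nash equilibrium, and every BRAD converges to it.*

Our complement is the following.

**Theorem 3.** *If $W$ is transitive and sign-symmetric, then in every game on $W$, every regular BRCD converges to a Nash equilibrium at a geometric rate.*

## 2. Earlier proofs and what is new

### Theorem 1

The equivalence of 1 and 2 is classical. It is Kolmogorov's reversibility criterion [3, §1.5] in its form for real matrices [4, 5]. The simplest proofs I know treat each connected component separately, in one of two ways.

- One fixes a root, multiplies ratios along a path from the root, and proves that the result does not depend on the path [3]. Since (T) concerns distinct players only, this also requires splitting closed walks into cycles.
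- One builds a spanning tree, propagates weights along it, and checks each remaining link against the cycle it closes. This is the proof in [1]. A condensed recent version is in [6, §26.2].

Our proof defines all the weights by one formula and checks one inequality. It needs no components, roots, spanning trees or path-independence argument.

Optimizing over paths is a standard way to solve systems of *inequalities*, as in shortest-path theory and Fiedler–Pták scaling (see [7]). The point here is that the inequalities for the two directions of a link are opposite, so they give the required equality.

The quadratic potential and the idea of rescaling come from Bramoullé, Kranton and D'Amours [8]. The test by mixed partial derivatives goes back to Monderer and Shapley [9]; see also [10]. For 3 and 4 we shorten the argument of [1] and repair one step. There, two affine functions are declared proportional because they have the same zeros in $[0,\varepsilon]^n$. But $t_i-(Wx)_i$ has no zeros in that cube when $\varepsilon$ is small.

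### Theorem 2

This belongs to the theory of asynchronous iteration of Chazan and Miranker [11] and Baudet [12]. The standard proof [13, 14], which is also the route taken in [1], has four stages:

1. obtain a fixed point from a fixed-point theorem;
2. construct a weighted maximum norm by Perron–Frobenius theory;
3. show that a revision contracts the reviser's error relative to that norm;
4. induct over epochs in which every player revises.

Our proof replaces all four by one inequality between oscillations. Existence of the equilibrium comes out as a consequence. Comparing upper and lower limits is a familiar device, known in differential equations as the fluctuation method. I have not seen it used for this theorem.

### Theorem 3

Convergence is proved in [15, Theorem 5.3] for symmetric $W$ and transferred by rescaling in [1, Corollary 4.7]. As stated in [1], both results assume finitely many equilibria and give no rate. We remove that assumption and obtain a rate by adapting the error-bound method of Luo and Tseng [16].

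No result from the references is used in the proofs below.

## 3. Proof of Theorem 1

We show that each of the four statements is equivalent to
$$\text{there are } d_1,\dots,d_n>0\text{ with } d_iw_{ij}=d_jw_{ji}\text{ for all } i,j.\tag{B}$$

**1 ⇔ (B).** Put $d_i=a_i^2$.

**(B) ⇒ 2.** The signs agree because the $d_i$ are positive. Multiplying (B) around a cycle and cancelling $d_{i_1}\cdots d_{i_m}$ gives (T).

**2 ⇒ (B).** Call distinct players $i,j$ *linked* if $w_{ij}\neq0$, and then put $r_{ij}=w_{ij}/w_{ji}>0$. For all other pairs (B) is automatic. A *path* is a nonempty sequence of distinct players in which consecutive players are linked. Its *value* is the product of the ratios $r$ along it, which is $1$ for a single player. Define
$$d_i=\text{the largest value of a path ending at } i .$$

Let $i,j$ be linked, and take a path of value $d_i$ ending at $i$. If it avoids $j$, append $j$. Otherwise cut it off at $j$. The discarded stretch from $j$ to $i$ has value $1/r_{ij}$, by (T), or trivially if it is a single link. Either way we obtain a path of value $d_ir_{ij}$ ending at $j$, so $d_j\ge d_ir_{ij}$. Exchanging $i$ and $j$ gives the reverse inequality. Hence $d_j=d_ir_{ij}$, which is (B).

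**(B) ⇒ 4.** Let
$$\phi(x)=\sum_i d_it_ix_i-\frac12\sum_{i,j}d_iw_{ij}x_ix_j .$$
By (B),
$$\partial_i\phi(x)=d_i\big(u_i(x)-x_i\big).\tag{G}$$
This has the sign of $\partial_i\pi_i$. So $\phi$ and $\pi_i$ have the same unique maximizer in $x_i$.

**4 ⇒ 3.** Games on $W$ exist: take $f_i(s)=-\exp(-s)$, $t_i=1$ and $\bar x_i=2$.

**3 ⇒ (B).** Let $\phi$ be a quadratic best-response potential, and let $d_i$ be the constant $-\partial_i^2\phi$. For all small $x_{-i}\ge0$, the point $u_i(x)$ is close to $t_i$ and hence interior to $X_i$. It is then the unique maximizer of $\phi(\cdot,x_{-i})$ on $X_i$, so that function is a downward parabola with vertex $u_i(x)$. Thus $d_i>0$, and (G) holds for all $x_i$ and all small $x_{-i}\ge0$. Comparing coefficients of $x_j$ in (G) gives $d_iw_{ij}=-\partial_j\partial_i\phi$, which is symmetric in $i$ and $j$. ∎

## 4. Proof of Theorem 2

Let $A=|W|-I\ge0$. Passing to the nearest point of an interval does not increase distances, so
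$$|b(x)-b(y)|\le A|x-y| .\tag{1}$$

Let $(x^k)$ be a BRAD. Suppose that $b_i(x^k)\le c$ for all large $k$. Then each late revision by $i$ multiplies the excess $\max(x_i-c,0)$ by at most $\beta$, and other revisions leave it unchanged. So the excess tends to $0$. The same holds for lower bounds, and therefore
$$\liminf_k b_i(x^k)\le\liminf_k x_i^k\le\limsup_k x_i^k\le\limsup_k b_i(x^k).\tag{2}$$

Let $\omega_i=\limsup_kx_i^k-\liminf_kx_i^k=\limsup_{k,l\to\infty}|x_i^k-x_i^l|$. By (2) and then (1),
$$\omega\le\limsup_{k,l\to\infty}|b(x^k)-b(x^l)|\le A\omega .$$
Hence $0\le\omega\le A^m\omega\to0$, because $\rho(A)<1$. So $(x^k)$ converges, and by (2) and continuity its limit is a fixed point of $b$.

In particular an equilibrium exists, since the players can best-respond in cyclic order. If $x$ and $y$ are equilibria, then (1) gives $|x-y|\le A^m|x-y|\to0$, so $x=y$. ∎

**Remark.** Proposition 5.3 of [1] describes the same class by rescaling. It says that $\rho(A)<1$ if and only if some rescaling of $W$ is strictly diagonally dominant by rows, and likewise by columns. We did not need this, but the Neumann series gives it at once.

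If $\rho(A)<1$, then $p=\sum_{m\ge0}A^m\mathbf 1$ is positive and $Ap=p-\mathbf 1$. So $a_i=1/p_i$ gives row dominance. Likewise $a=\sum_{m\ge0}(A^\top)^m\mathbf 1$ gives column dominance. Conversely, rescaling replaces $A$ by a similar nonnegative matrix. The spectral radius of that matrix is at most its largest row sum, and at most its largest column sum.

## 5. Complement: proof of Theorem 3

The proofs above do not depend on this section. Take $d$ as in (B) and the polynomial $\phi$ satisfying (G). Put
$$g(x)=u(x)-x,\qquad e(x)=b(x)-x,\qquad R_i=g_ie_i,\qquad R=\sum_iR_i .$$
For $x\in X$, the number $e_i$ is $g_i$ clipped to the interval $[-x_i,\bar x_i-x_i]$, which contains $0$. Hence $e_i^2\le R_i\le g_i^2$.

Let $(x^k)$ be a regular BRCD and write $\phi_k=\phi(x^k)$. Norms are Euclidean, and $C$ denotes various constants greater than $1$ that do not depend on $k$.

Suppose player $i$ revises from $x$ to $x'$. For every $s\in X_i$ we have $|u_i-s|=|u_i-b_i|+|b_i-s|$, and the revision changes neither $u_i$ nor $b_i$. So
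$$|g_i(x)|-|g_i(x')|=|e_i(x)|-|e_i(x')|\ge(1-\beta)|e_i(x)| .$$
By (G),
$$\phi(x')-\phi(x)=\frac{d_i}2\big(g_i(x)^2-g_i(x')^2\big)\ge\frac{d_i}{2}(1-\beta)R_i(x).$$
Therefore
$$\|x^{k+1}-x^k\|^2\le4e_{i_k}(x^k)^2\le4R_{i_k}(x^k)\le C(\phi_{k+1}-\phi_k).\tag{3}$$

Thus $\phi_k$ increases to a finite limit $\phi_\infty$, and all terms of (3) tend to $0$. By regularity and uniform continuity, $e(x^k)\to0$. So every accumulation point of $(x^k)$ is an equilibrium.

A bounded sequence with vanishing steps and finitely many accumulation points converges. We have therefore already proved [1, Corollary 4.7], along the lines of [15]. Two more estimates give the general case.

**First estimate:** $R(x^k)\le C\Delta_k$, where $\Delta_k=\phi_{k+K}-\phi_k$.

Fix $i$, and let $l$ be the first period in $[k,k+K)$ in which $i$ revises. Then $x_i^l=x_i^k$. By (3), the number $\eta=|g_i(x^l)-g_i(x^k)|$ satisfies $\eta^2\le C\Delta_k$.

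If $|g_i(x^k)|\le2\eta$, then $R_i(x^k)\le4\eta^2\le C\Delta_k$. Otherwise $g_i(x^l)/g_i(x^k)\ge\frac12$. These two numbers are clipped to the same interval, so $|e_i(x^l)|\ge\frac12|e_i(x^k)|$. Hence $R_i(x^k)\le4R_i(x^l)\le C\Delta_k$ by (3).

**Second estimate:** $\phi_\infty-\phi_k\le CR(x^k)$ for all large $k$.

Let the *type* of $x$ record, for each $i$, whether $b_i(x)$ is $0$, $\bar x_i$ or interior. There are finitely many types. So it suffices to fix a type that occurs infinitely often and consider only those $k$ for which $x^k$ has that type.

Let $J$ be the set of players whose best response in this type is an endpoint, and call that endpoint $z_i$. On profiles of this type, $e$ agrees with the affine map $E:\mathbb R^n\to\mathbb R^n$ given by
$$E_i(x)=z_i-x_i\quad(i\in J),\qquad E_i(x)=g_i(x)\quad(i\notin J).$$
The range of $E$ is closed and $E(x^k)\to0$, so the affine space $Z=E^{-1}(0)$ is nonempty. Consequently $E$ and its linear part $L$ have the same range. Choose a linear right inverse $M$ of $L$ on this range, and put $y^k=x^k-ME(x^k)$. Then
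$$y^k\in Z,\qquad\|y^k-x^k\|\le C\|e(x^k)\| .$$

The polynomial $\phi$ is constant on $Z$, because on $Z$ the coordinates in $J$ are fixed and the other partial derivatives vanish. Since $y^k-x^k\to0$, this constant is $\phi_\infty$. Taylor's formula gives
$$\phi_\infty-\phi_k\le\sum_i d_i\,g_i(x^k)\,(y_i^k-x_i^k)+C\|e(x^k)\|^2 .$$
For $i\in J$ we have $y_i^k-x_i^k=e_i(x^k)$, so the $i$th term is $d_iR_i(x^k)$. For $i\notin J$ we have $g_i(x^k)=e_i(x^k)$, so the $i$th term is at most $C\|e(x^k)\|^2$. As $\|e\|^2\le R$, the estimate follows.

**Conclusion.** Put $\varepsilon_k=\phi_\infty-\phi_k$. The two estimates give $\varepsilon_k\le C(\varepsilon_k-\varepsilon_{k+K})$, that is, $\varepsilon_{k+K}\le(1-1/C)\varepsilon_k$, for all large $k$. So $\varepsilon_k$ decays geometrically, and by (3) so do the steps. Hence $(x^k)$ converges at a geometric rate, and its limit is an equilibrium. ∎
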